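\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\defi}[1]{\textsf{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Finite subgroups of Brauer groups of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite subgroups of the Brauer group of a complex projective K3 surface $S$ correspond to sublattices of finite index of the transcendental lattice $T_S$. For subgroups of prime order on surfaces of Picard rank one, these lattices were classified and counted by van Geemen and by McKinnie, Sawon, Tanimoto and V\'arilly-Alvarado. We treat all finite subgroups, including those of even order, and all Picard ranks. We determine the genera that occur and the number of subgroups giving each genus. We do the same for isomorphism classes whenever $T_S$ is indefinite and unique in its genus, in particular in Picard rank at most ten. For a general K3 surface of degree $2d$ we obtain explicit formulas for the number of lattices, and for the number of deformation types, of Brauer classes of any order $n$.
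\end{abstract}

\section{Introduction}

Let $S$ be a complex projective K3 surface of Picard rank $\rho$, and let $T=T_S$ be its transcendental lattice. The exponential sequence identifies $\Br(S)$ with $\Hom(T,\Q/\Z)$; see Section~2 of~\cite{vG}. A finite subgroup $G\subset\Br(S)$ is therefore determined by the lattice
\[
\Gamma_G:=\bigcap_{\alpha\in G}\ker\alpha\subseteq T,\qquad T/\Gamma_G\cong G .
\]
The isomorphism class of $\Gamma_G$ indicates where to look for a geometric construction of $G$, for instance on another K3 surface or on a cubic fourfold.

Suppose that $\rho=1$ and that $S$ has degree $2d$. Van Geemen~\cite{vG} classified the lattices $\Gamma_G$ with $|G|=2$; the case of even $d$ was completed in~\cite{vGK}. For an odd prime $p$, McKinnie, Sawon, Tanimoto and V\'arilly-Alvarado~\cite[\S2.5]{MSTV} found three isomorphism classes with $|G|=p$ if $p\nmid d$ and four if $p\mid d$, and they counted the subgroups in each class. Galluzzi and van Geemen~\cite{GvG} studied these classes further. The closest work on composite orders is due to Brakkee~\cite{Br}. For $G$ cyclic of order $n$ she computed a Gram matrix and the discriminant group of $\Gamma_G$, as well as the discriminant form in the cases relevant to cubic fourfolds. She also bounded the number of components of the moduli space of twisted K3 surfaces by $n\gcd(n,2d)$. To our knowledge, the classification and the count of~\cite{MSTV} have not been carried beyond prime order and Picard rank one.

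We remove both restrictions. Our results are of three kinds.\\

\noindent{\bf Classification of finite subgroups in every Picard rank.}
We attach to a cyclic subgroup of order $p^a$ a labelled arrangement of $a$ intervals on the half-line, which we call its \defi{type}. The type is a complete invariant of $\Gamma_G\otimes\Z_p$. The number of subgroups of a given type is a product of point counts over $\F_p$ if $p$ is odd, and is read off from a product of $8\times 8$ matrices if $p=2$. An identity in the Hall algebra then gives the counts for noncyclic groups. Our main result, Theorem~\ref{thm: main}, describes the genera of the lattices $\Gamma_G$, with multiplicities, for every $S$ and every finite $G$. It also describes the isomorphism classes, with multiplicities, if $\rho\le 19$ and $T$ is unique in its genus; this holds whenever $\rho\le10$. For the remaining surfaces we obtain only the classification by genus.\\

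\noindent{\bf General K3 surfaces of degree $2d$.}
Theorem~\ref{thm: rank one} gives the number of isomorphism classes for cyclic subgroups of order $n$, for all $n$ and $d$. This number is multiplicative in $n$. For $n=p^a$ with $p$ odd it is $2a+1$ if $p\nmid d$, and $(a+1)^2$ if $p^{2a}\mid d$. For $n=2^a\geq 4$ it is $4a-2$ if $d$ is odd, and $2a^2-2a+3$ if $4^a\mid 2d$. Between these extremes the prime $3$ behaves differently from the larger primes.\\

\noindent{\bf Deformation types.}
In Theorem~\ref{thm: orbits} we classify Brauer classes of order $n$ up to monodromy. It follows that Brakkee's moduli space has exactly $n\sum_{m\mid\gcd(n,2d)}\varphi(m)/m$ components. For composite $n$ the lattice need not determine the deformation type of the subgroup.\\

Several of our tools are classical. The use of Gauss sums as invariants of $p$-adic lattices goes back to Minkowski, and the passage from genera to classes rests on the spinor genus theory of Eichler and Kneser. The action of Hecke operators on $p$-adic symmetric forms was studied by Hironaka~\cite{Hi}. Counting sublattices of a given isometry class, with no condition on the quotient, amounts to computing local densities; see Sato and Hironaka~\cite{SH} for odd $p$.

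\section{Lattices and tiles}

\subsection{Set-up}

Two lattices lie in the same \defi{genus} if they are isomorphic over $\mathbb R$ and over every $\Z_p$. The lattice $\Gamma_G\otimes\Z_p$ is the kernel of the $p$-Sylow subgroup of $G$ on $T\otimes\Z_p$, so we may study genera one prime at a time. We write $d(\Gamma)=\Gamma^*/\Gamma$ for the discriminant group of $\Gamma$.

Fix a prime $p$, with valuation $v$, and let $M$ be any nondegenerate integral $\Z_p$-lattice. Choose a Jordan splitting
\[
M=\bigoplus_{t\ge0}M_t(p^t),\qquad (m,m')=\sum_t p^t\,m_t\cdot m_t' .
\]
Here $M_t$ is unimodular of rank $r_t\geq 0$, and we write $x\cdot x'$ and $x^2$ for its form. Thus $d(M)\cong\bigoplus_t(\Z/p^t\Z)^{r_t}$. A vector $x\in M_t$ is \defi{primitive} if $x\notin pM_t$. For $p=2$, it is \defi{characteristic} if $x\cdot m\equiv m^2\bmod 2$ for all $m\in M_t$. If $M_t$ is even (this includes $M_t=0$), the characteristic vectors are those of $2M_t$. If $M_t$ is odd, they are primitive.

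Let $\psi$ be the character of $\Q_p/\Z_p$ with $\psi(p^{-s})=e^{2\pi i/p^s}$. Let $\zeta=e^{2\pi i/8}$, and for odd $p$ let $\chi$ be the Legendre symbol, with $\chi(0)=0$. Using Haar measures of total mass one, set
\[
\beta_t(M)=\int_{M\times M}\psi\Big(\frac{(m,m')}{p^t}\Big),\qquad
g_t(M)=\int_M\psi\Big(\frac{(m,m)}{2p^t}\Big)\qquad(t\ge0).
\]
Let $\sigma_t(M)=g_t(M)/|g_t(M)|$, with $\sigma_t(M)=0$ if $g_t(M)=0$. Orthogonality of characters gives
\begin{equation}\label{eq: beta}
\beta_t(M)=p^{-\sum_{j<t}(t-j)r_j}.
\end{equation}
For a unit $c$ and $s\ge1$ we have Gauss's formula
\begin{equation}\label{eq: gauss}
p^{s/2}\int_{\Z_p}\psi\Big(\frac{cu^2}{2p^s}\Big)du=
\begin{cases}
1&p\text{ odd, }s\text{ even},\\
\varepsilon\chi(c)&p\text{ odd, }s\text{ odd},\\
\zeta^c\big(\frac2c\big)^s&p=2,
\end{cases}
\end{equation}
where $\varepsilon$ is a fourth root of unity depending only on $p$.

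\begin{lem}\label{lem: invariants}
The lattice $M$ is determined up to isomorphism by the numbers $r_t$ and $\sigma_t(M)$ for $t\ge0$. Moreover, $\sigma_t^0:=\sigma_t\big(\bigoplus_{j<t}M_j(p^j)\big)$ is nonzero.
\end{lem}

\begin{proof}
If $p$ is odd, then~\eqref{eq: gauss} shows that $\sigma_t(M)=\sigma_t^0$ is the product of $\varepsilon^{r_j}\chi(\det M_j)$ over all $j<t$ with $t-j$ odd. So we recover every $\chi(\det M_j)$, and hence every $M_j$.

Let $p=2$. Let $o_j\in\Z/8\Z$ be the trace of a diagonalization of $M_j$ if $M_j$ is odd, and $o_j=0$ otherwise. Put $n_j=1$ if $\det M_j\equiv\pm3\bmod 8$, and $n_j=0$ otherwise. By Theorem~10 in Chapter~15 of~\cite{CS} (see~\cite{Xu,AGM} for proofs), $M$ is determined by the ranks and parities of the $M_j$, the parity of $\sum_j n_j$, and the residues
\[
\sum_{j<t}o_j+4\sum_j\min(j,t)\,n_j\bmod 8
\]
for those $t\geq 0$ for which $M_t$ is even. On an even unimodular plane of determinant $D$, the integral of $\psi(m^2/2^{s+1})$ is $2^{-s}\big(\frac2D\big)^s$. Together with~\eqref{eq: gauss}, this gives
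\[
\sigma_t^0=\zeta^{\sum_{j<t}(o_j+4(t-j)n_j)} .
\]
We have $\sigma_t(M)=\sigma_t^0$ if $M_t$ is even, and $\sigma_t(M)=0$ if $M_t$ is odd. Two consecutive large values of $t$ determine the parity of $\sum_jn_j$. The identity $\sum_{j<t}(t-j)n_j=t\sum_jn_j-\sum_j\min(j,t)n_j$ then yields the remaining invariants.
\end{proof}

\subsection{Discriminant groups of Brauer classes of order $p^a$}

Every homomorphism $\alpha\colon M\to\Q_p/\Z_p$ has the form $\alpha(m)=\sum_t\xi_t\cdot m_t$, for a vector $\xi=(\xi_t)\in M\otimes\Q_p$ that is unique modulo $M$. Put $\Gamma=\ker\alpha$ and
\[
Y_t=\sum_{j<t}p^{t-j}\xi_j^2 .
\]
Let $h_t$ be the least integer $h\ge0$ such that
\begin{equation}\label{eq: h}
p^{\,h+\max(t-j,0)}\,\xi_j\in M_j
\end{equation}
for all $j$. Let $h_t'\le h_t$ be the least $h\ge 0$ such that~\eqref{eq: h} holds for all $j\ne t$. The order of $\alpha$ is $p^a$, where $a=h_0$.

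A \defi{tile} is an interval $[t,t+1]$ (\defi{short}) or $[t,t+2]$ (\defi{long}), with $t\in\Z_{\ge0}$. A \defi{pattern} is a finite set of tiles with disjoint interiors. Given a pattern, an integer $t\ge 0$ is either the start of a tile, or the \defi{midpoint} of a long tile, or else we call it \defi{idle}. We say that $t$ is \defi{exposed} if a tile starts at $t$ and no short tile ends at $t$.

Let $k_t$ be the number of tiles starting at or after $t$. Put $\gamma_t=2k_t+1$ if $t$ is a midpoint, and $\gamma_t=2k_t$ otherwise. Then $\delta_t:=\gamma_t-\gamma_{t+1}$ equals $0$, $1$ or $2$, according as $[t,t+1]$ lies in no tile, a long tile or a short tile. In particular the sequence $(\gamma_t)$ determines the pattern. Set
\[
x_t=p^{k_t}\xi_t,\qquad y_t=p^{\gamma_t}Y_t .
\]
Since $Y_{t+1}=p(Y_t+\xi_t^2)$, we have $y_0=0$ and
\begin{equation}\label{eq: rec}
\begin{aligned}
y_{t+1}&=p(y_t+x_t^2)&&\text{if $t$ is idle},\\
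y_{t+1}&=y_t+x_t^2&&\text{if a long tile starts at $t$},\\
y_{t+1}&=y_t+px_t^2&&\text{if $t$ is a midpoint},\\
py_{t+1}&=y_t+x_t^2&&\text{if a short tile starts at $t$}.
\end{aligned}
\end{equation}
We say that $\xi$ \defi{fits} the pattern if $x_t\in M_t$ for all $t$, and if the following hold whenever a tile starts at $t$:
\begin{enumerate}
\item[(T1)] $y_t+x_t^2$ lies in $\Z_p^\times$ if the tile is long, and in $p\Z_p$ if it is short;
\item[(T2)] if no tile ends at $t$, then $x_t$ is primitive.
\end{enumerate}
In this case every $y_t$ lies in $\Z_p$, and $y_t$ is a unit at the midpoint and at the end of each long tile.

\begin{lem}\label{lem: pattern}
Each $\xi$ fits exactly one pattern. This pattern has $a$ tiles, and
\begin{enumerate}
\item[(i)] $h_t\le k_t$; if $t$ is not a midpoint, then $h_t'<k_t$ if and only if $t$ is exposed;
\item[(ii)] $\gamma_t=\max(2h_t,-v(Y_t))$ for all $t$.
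\end{enumerate}
\end{lem}

\begin{proof}
We place $a$ tiles from left to right, beginning at $t=0$. Suppose we have reached $t$ with $k\geq 1$ tiles left, and that $p^{2k}Y_t\in\Z_p$ and $p^k\xi_j\in M_j$ for all $j\ge t$. If $p^{k-1}\xi_j\notin M_j$ for some $j>t$, leave $t$ idle and go to $t+1$. Otherwise start a tile at $t$, long if $p^{2k}(Y_t+\xi_t^2)$ is a unit and short if not, and go to its end. In either case the two assumptions persist. All tiles get placed, because $\xi_j=0$ for large $j$. Condition (T1) holds by construction. If a tile starts at $t$ and none ends there, then $t=0$ or $t-1$ is idle. So $p^{k-1}\xi_j\notin M_j$ for some $j\ge t$, and necessarily $j=t$. This is (T2).

Now consider any pattern that $\xi$ fits. We have $k_j\le k_t+\max(t-j,0)$, so $h_t\le k_t$. If $t$ is exposed, then a tile starts at $t$ and none starts at $t-1$. The inequality is then strict for $j\neq t$, and $h'_t<k_t$. If $t$ is neither exposed nor a midpoint, then $t$ is idle or a short tile ends at $t$.
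\begin{itemize}
\item Suppose that $t$ is idle. Either $k_t=0$, or the next tile starts at some $j>t$ with $k_j=k_t$, and $x_j$ is primitive by (T2). Hence $h_t'=k_t$.
\item Suppose that a short tile ends at $t$, and let $[j,t]$ be the longest interval ending at $t$ that is a union of short tiles. If no tile ends at $j$, then $x_j$ is primitive by (T2). If a long tile ends at $j$, then $y_j$ is a unit, and $x_j$ is primitive by (T1). As $k_j=k_t+t-j$, we again get $h_t'=k_t$.
\end{itemize}
This proves (i). In (ii) the inequality $\ge$ is now clear, and equality holds if $y_t$ is a unit. If $y_t$ is not a unit, then $t$ is neither the midpoint nor the end of a long tile. Then $h_t=k_t$, by (i) if $t$ is not exposed and by (T2) if it is. This proves (ii), which implies uniqueness.
\end{proof}

\begin{prp}\label{prp: ranks}
The Jordan ranks of $\Gamma$ are $r_t(\Gamma)=r_t+\delta_{t-1}-\delta_t$, where $\delta_{-1}=0$. In particular, $d(\Gamma)$ and the pattern of $\xi$ determine each other.
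\end{prp}

Thus a long tile moves one dimension from scale $p^t$ to scale $p^{t+2}$, and a short tile moves two dimensions from scale $p^t$ to scale $p^{t+1}$.

\begin{proof}
The characteristic function of $\Gamma$ is $m\mapsto\int_{\Z_p}\psi(u\alpha(m))\,du$, and $[M:\Gamma]=p^a$. Hence $p^{-2a}\beta_t(\Gamma)$ is the integral over $u,u'\in\Z_p$ of
\[
\prod_j\int_{M_j\times M_j}\psi\big(p^{j-t}m\cdot m'+u\,\xi_j\cdot m+u'\xi_j\cdot m'\big).
\]
For $j\ge t$ the factor is $1$ if $u\xi_j,u'\xi_j\in M_j$, and $0$ otherwise. For $s=t-j>0$, integration over $m$ confines $m'$ to $-p^su\xi_j+p^sM_j$. So the factor is $p^{-sr_j}\psi(-uu'p^s\xi_j^2)$ if $p^su\xi_j,p^su'\xi_j\in M_j$, and $0$ otherwise. By Lemma~\ref{lem: pattern}(ii),
\[
\frac{\beta_t(\Gamma)}{\beta_t(M)}=p^{2a}\int_{(p^{h_t}\Z_p)^2}\psi(-uu'Y_t)\,du\,du'=p^{2a-\gamma_t}.
\]
Now use~\eqref{eq: beta} and take second differences of the exponents.
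\end{proof}

\subsection{Isomorphism classes of lattices over $\Z_p$}

Assume that $\alpha\neq0$, and let $t_1<\dots<t_a$ be the starting points of its tiles.

If $p$ is odd, the \defi{type} of $\alpha$ is its pattern together with the signs
\[
\eta_i=\chi(y_{t_i}+x_{t_i}^2).
\]
Thus $\eta_i=\pm1$ for long tiles, and $\eta_i=0$ for short ones.

If $p=2$, the \defi{type} of $\alpha$ is its pattern together with the labels $\ell_t\in\Z/8\Z\cup\{\infty\}$ given by
\begin{equation}\label{eq: labels}
\ell_t=\begin{cases}
0&\text{if $M_t$ is even and $y_t$ is even},\\
\pm1&\text{if $M_t$ is even, $t$ is a midpoint and $y_t\equiv\pm1\bmod4$},\\
y_t&\text{if $t$ is exposed and $x_t$ is characteristic},\\
\infty&\text{otherwise}.
\end{cases}
\end{equation}
These cases are disjoint: if $t$ is exposed and $y_t$ is even, then $x_t$ is primitive by (T2). Let $N$ be the end of the last tile. For $t>N$ the label depends only on the parity of $M_t$, so we record only $\ell_0,\dots,\ell_N$.

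\begin{thm}\label{thm: types}
If $p$ is odd, then $\sigma_t(\Gamma)=\varepsilon\chi(-y_t)\sigma_t^0$ when $t$ is a midpoint, and $\sigma_t(\Gamma)=\sigma_t^0$ otherwise. If $p=2$, then $\sigma_t(\Gamma)=\zeta^{-\ell_t}\sigma_t^0$, where $\zeta^{-\infty}=0$. Consequently, two nonzero homomorphisms $M\to\Q_p/\Z_p$ have isomorphic kernels if and only if they have the same type.
\end{thm}

In particular, the type depends only on the subgroup $\langle\alpha\rangle$, and not on the choice of $\xi$.

\begin{proof}
As before, $g_t(\Gamma)=p^a\int_{\Z_p}\prod_jI_j(u)\,du$, where
\[
I_j(u)=\int_{M_j}\psi\big(\tfrac12p^{j-t}m^2+u\,\xi_j\cdot m\big).
\]
For $j>t$ this is $1$ if $u\xi_j\in M_j$, and $0$ otherwise. Let $s=t-j>0$. Translating $m$ by $p^sM_j$ shows that $I_j(u)=0$ unless $p^su\xi_j\in M_j$. In that case, completing the square gives $I_j(u)=\psi(-\frac12u^2p^s\xi_j^2)I_j(0)$. Therefore $g_t(\Gamma)$ is a positive multiple of $\sigma_t^0J$, where
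\[
J=\int_{p^{h_t'}\Z_p}I_t(u)\,\psi(-\tfrac12u^2Y_t)\,du .
\]
Put $\lambda=\gamma_t-2h_t\ge0$. This integer is odd exactly at midpoints. If $\lambda>0$, then $y_t$ is a unit by Lemma~\ref{lem: pattern}(ii).

\smallskip
\noindent{\bf Case 1:} $p$ is odd or $M_t$ is even. Then $I_t(u)$ is $1$ if $u\xi_t\in M_t$, and $0$ otherwise. So $J$ is a positive multiple of
\[
\int_{\Z_p}\psi\Big(\frac{-y_tu^2}{2p^\lambda}\Big)du .
\]
For odd $p$ the claim follows from~\eqref{eq: gauss}. Let $p=2$. If $y_t$ is even, then $\lambda=0$ and the integral is $1$. At a midpoint its phase is $\zeta^{-y_t}\big(\frac2{y_t}\big)$, which equals $\zeta^{\mp1}$ for $y_t\equiv\pm1\bmod4$. In the remaining case $y_t$ is odd and $\lambda=2(k_t-h_t)$. The integral then vanishes if $\lambda=0$, and has phase $\zeta^{-y_t}$ if $\lambda>0$. Now $h_t<k_t$ holds if and only if $h_t'<k_t$ and $x_t\in2M_t$. By Lemma~\ref{lem: pattern}(i), this says that $t$ is exposed and $x_t$ is characteristic.

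\smallskip
\noindent{\bf Case 2:} $p=2$ and $M_t$ is odd. The integrand of $I_t(u)$ is a character of $M_t$. So $I_t(u)$ is $1$ if $2u\xi_t$ is a characteristic vector of $M_t$, and $0$ otherwise. Since characteristic vectors are primitive, $J$ vanishes unless $h_t>h_t'$ and $2^{h_t}\xi_t$ is characteristic. When these conditions hold, $u$ ranges over $2^{h_t-1}\Z_2^\times$, and $J$ is a positive multiple of
\[
\int_{1+8\Z_2}\psi\Big(\frac{-y_tz}{2^{\lambda+3}}\Big)dz .
\]
This vanishes if $\lambda>0$, and has phase $\zeta^{-y_t}$ if $\lambda=0$. Finally, $\lambda=0$ means that $t$ is not a midpoint and $h_t=k_t$. By Lemma~\ref{lem: pattern}(i), we conclude that $J\ne0$ exactly when $t$ is exposed and $x_t$ is characteristic.

\smallskip
The last assertion follows from Lemma~\ref{lem: invariants} and Proposition~\ref{prp: ranks}, once we note that for odd $p$ the value of $\chi(y_t)$ at the midpoint of the $i$-th tile is $\eta_i$.
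\end{proof}

\subsection{Counting lattices}

Let $\theta$ be any pattern with $a\geq 1$ tiles, equipped with signs ($p$ odd) or with labels ($p=2$). We define its \defi{weight} $W(\theta)$ as follows; $\varphi$ is Euler's function.

If $p$ is odd, put $V_i=M_{t_i}/pM_{t_i}$ and
\[
\nu_i=\begin{cases}
\#\{x\in V_i\setminus\{0\}:\chi(x^2)=\eta_i\}&\text{if no tile ends at }t_i,\\
\#\{x\in V_i:\chi(c+x^2)=\eta_i\}&\text{if a long tile ends at }t_i,\\
p^{r_{t_i}-1}\,\#\{z\in\F_p:\chi(z)=\eta_i\}&\text{if a short tile ends at }t_i.
\end{cases}
\]
In the second line $c$ is any element of $\F_p$ with $\chi(c)=\eta_{i-1}$; rescaling $x$ shows that the choice does not matter. Set
\begin{equation}\label{eq: Wodd}
W(\theta)=\frac1{\varphi(p^a)}\prod_{i=1}^a p^{\sum_{j<t_i}r_j}\,\nu_i .
\end{equation}

If $p=2$, define matrices $K_0,\dots,K_N$ indexed by $\Z/8\Z$. The entry $K_t(y,y')$ is the proportion of $x\in M_t/8M_t$ for which the values $(y_t,x_t,y_{t+1})=(y,x,y')$ satisfy~\eqref{eq: rec} modulo $8$, satisfy (T1) and (T2) if a tile starts at $t$, and give the prescribed label in~\eqref{eq: labels}. When a short tile starts at $t$, we halve this proportion. Set
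\begin{equation}\label{eq: Weven}
W(\theta)=\frac{2^{\sum_tk_tr_t}}{\varphi(2^a)}\sum_{y\in\Z/8\Z}(K_0K_1\cdots K_N)(0,y).
\end{equation}

\begin{prp}\label{prp: count}
Exactly $W(\theta)$ cyclic subgroups of $\Hom(M,\Q_p/\Z_p)$ have type $\theta$.
\end{prp}

\begin{proof}
By Theorem~\ref{thm: types}, the vectors $\xi$ of type $\theta$ form a union of cosets of $M$. The number of cosets is the volume of this set. So the number of subgroups is $p^{\sum_t k_tr_t}\pi/\varphi(p^a)$, where $\pi$ is the probability that independent Haar-random vectors $x_t\in M_t$ satisfy (T1) and (T2) and give the prescribed signs or labels.

Put $q=p$ if $p$ is odd, and $q=8$ if $p=2$. The requirement imposed at $t$ involves only $y_t\bmod q$ and $x_t\bmod p$. Let $E_t$ be the event that the requirements at $0,\dots,t$ are met.

\smallskip
\noindent{\bf Claim:} If a tile starts at $t$, then the distribution of $y_t+x_t^2$ on $E_t$ is invariant under translation by $q\Z_p$.

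\smallskip
Suppose first that no tile ends at $t$. Fix $x_0,\dots,x_{t-1}$, and write $x_t=x+2pm$ with $x$ a fixed primitive vector. Then $x_t^2=x^2+4p(x\cdot m+pm^2)$. By Hensel's lemma $x\cdot m+pm^2$ is Haar-distributed on $\Z_p$, and the claim follows since $4p\Z_p=q\Z_p$. The invariance then passes from each tile to an abutting one. Indeed, once the intervening vectors $x_j$ are fixed, we only restrict to unions of cosets of $q\Z_p$, translate, and divide by $p$. This proves the claim.

It follows that after a short tile $[t,t+1]$, the residue $y_{t+1}\bmod q$ is equidistributed among the $p$ solutions $y'$ of $py'\equiv y_t+x_t^2\bmod q$. At every other step~\eqref{eq: rec} determines $y_{t+1}\bmod q$ from $y_t$ and $x_t$ modulo $q$. Since $x_t$ is independent of $y_t$ and of $E_{t-1}$, for $p=2$ the entry $(K_0\cdots K_t)(0,y)$ is the probability that $E_t$ holds and $y_{t+1}\equiv y$. This gives~\eqref{eq: Weven}.

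Let $p$ be odd, and condition on the requirements before $t_i$. Modulo $p$, the value $y_{t_i}$ is zero if no tile ends at $t_i$. It has symbol $\eta_{i-1}$ if a long tile ends there, and it is uniformly distributed if a short tile does. Hence $\pi=\prod_ip^{-r_{t_i}}\nu_i$. As $\sum_tk_tr_t=\sum_i\sum_{j\le t_i}r_j$, we obtain~\eqref{eq: Wodd}.
\end{proof}

We turn to noncyclic groups. Consider the $\Q$-vector space with basis the isomorphism classes $[M]$ of integral $\Z_p$-lattices. For a partition $\mu=(\mu_1\ge\dots\ge\mu_r>0)$, define an operator on this space by
\[
U_\mu[M]=\sum_{\Gamma}\,[\Gamma],\qquad\text{summed over all }\Gamma\subseteq M\text{ with }M/\Gamma\cong\bigoplus_i\Z/p^{\mu_i}\Z .
\]
We have shown that $U_{(a)}[M]=\sum_\theta W(\theta)[\Gamma_\theta]$ for \emph{every} $M$. Here $\theta$ runs over the types with $a$ tiles and nonzero weight, and $\Gamma_\theta$ is the lattice whose invariants are given in Proposition~\ref{prp: ranks} and Theorem~\ref{thm: types}. So the operators $U_{(a)}$ are known, and can be composed. Put
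\[
U(z)=1+(1-p^{-1})\sum_{a\ge1}U_{(a)}z^a,\qquad b_\mu=\prod_{k\ge1}\prod_{i=1}^{m_k}(1-p^{-i}),
\]
where $m_k$ is the number of parts of $\mu$ equal to $k$, and put $n(\mu)=\sum_i(i-1)\mu_i$.

\begin{prp}\label{prp: hall}
The operators $U_\mu$ commute, and $p^{n(\mu)}b_\mu U_\mu$ is the coefficient of $z_1^{\mu_1}\cdots z_r^{\mu_r}$ in
\[
U(z_1)\cdots U(z_r)\prod_{i<j}\frac{1-z_j/z_i}{1-p^{-1}z_j/z_i},
\]
where each fraction is expanded in powers of $z_j/z_i$.
\end{prp}

\begin{proof}
Group the chains $M\supseteq M'\supseteq\Gamma$ according to $\Gamma$. This gives $U_{\mu'}U_{\mu''}=\sum_\mu g^\mu_{\mu''\mu'}U_\mu$, where $g^\mu_{\mu''\mu'}$ counts the subgroups of type $\mu'$ and cotype $\mu''$ in an abelian $p$-group of type $\mu$. So the $U_\mu$ define a representation of the Hall algebra of $\Z_p$. By~\cite[III, (3.4)]{Mac}, this algebra is isomorphic over $\Q$ to the ring of symmetric functions. The basis element indexed by $\mu$ corresponds to $p^{-n(\mu)}b_\mu^{-1}Q_\mu$, where $Q_\mu$ is the Hall--Littlewood function with parameter $p^{-1}$. The assertion is now the expression for $Q_\mu$ in terms of the $Q_{(a)}$ in~\cite[III, (2.15)]{Mac}.
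\end{proof}

The coefficient is a finite sum. For example, $(p+1)U_{(1,1)}=U_{(1)}^2-U_{(2)}$.

\subsection{Summary}

\begin{thm}\label{thm: main}
Let $S$ be a complex projective K3 surface of Picard rank $\rho$, with transcendental lattice $T$. For each prime $p$, form types and weights from a Jordan splitting of $T\otimes\Z_p$.
\begin{enumerate}
\item Let $n\ge2$. The genera of the lattices $\Gamma_G$, for $G\subset\Br(S)$ cyclic of order $n$, are in bijection with the families $(\theta_p)_{p\mid n}$, where $\theta_p$ is a type with $v_p(n)$ tiles and $W(\theta_p)\ne0$. The local invariants of the genus are given by Proposition~\ref{prp: ranks} and Theorem~\ref{thm: types}. It arises from exactly $\prod_{p\mid n}W(\theta_p)$ subgroups.
\item Let $B$ be a finite abelian group whose $p$-Sylow subgroup corresponds to the partition $\mu(p)$, and let $\Gamma$ be a lattice in $T\otimes\Q$. The number of subgroups $G\cong B$ with $\Gamma_G$ in the genus of $\Gamma$ is the product over all $p$ of the coefficient of $[\Gamma\otimes\Z_p]$ in $U_{\mu(p)}[T\otimes\Z_p]$. These coefficients are given by Proposition~\ref{prp: hall}, with $U_\emptyset=1$.
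\item If $G$ is generated by $r$ elements and $\rho+r\le10$, then the genus of $\Gamma_G$ is a single isomorphism class.
\item Suppose that $\rho\le10$, or more generally that $\rho\le19$ and $T$ is unique in its genus. Then the subgroups counted in \textup{(2)} are divided equally among all the isomorphism classes in the genus of $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
The Sylow subgroups of $G$ can be chosen independently of each other. So (1) and (2) follow from Theorem~\ref{thm: types} and Propositions~\ref{prp: count} and~\ref{prp: hall}.

(3) The group $d(T)\cong d(\NS(S))$ is generated by $\rho$ elements. The chain $\Gamma_G\subseteq T\subseteq T^*\subseteq\Gamma_G^*$ shows that $d(\Gamma_G)$ is generated by $\rho+2r\le(22-\rho)-2$ elements. An even indefinite lattice of rank $k$ whose discriminant group is generated by $k-2$ elements is unique in its genus~\cite[Corollary~1.13.3]{Nik}.

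(4) If $\rho\le 10$, then $T$ is unique in its genus by (3) with $r=0$. In general, the space $V=T\otimes\Q$ is indefinite of dimension at least three. Its finite adelic orthogonal group $O_{\mathbb A}$ acts on the lattices in $V$, and the orbits are the genera. Let $O'_{\mathbb A}$ be the subgroup of elements whose local determinants and spinor norms are all trivial. It contains the commutator subgroup, so $H=O(V)O'_{\mathbb A}$ is normal in $O_{\mathbb A}$. The orbits of $H$ are the spinor genera, and by Eichler's theorem~\cite[104:5]{OM} these are the isomorphism classes. Thus $O_{\mathbb A}/H$ acts transitively on the set of classes in any genus.

The hypothesis on $T$ says that $O_{\mathbb A}=O(V)K$, where $K=\prod_pO(T\otimes\Z_p)$. So $K$ is already transitive on the classes in the genus of $\Gamma$. Since $K$ permutes the sublattices of $T$ with quotient isomorphic to $B$, each class contains the same number of them.
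\end{proof}

\begin{rmk}
The number of classes in (4) is a power of two, and it can be computed from the Jordan splittings of $\Gamma$; see Section~9 in Chapter~15 of~\cite{CS}. Taking $B=0$ shows that the conclusion of (4) fails whenever $T$ is not unique in its genus.
\end{rmk}

\section{Application: general K3 surfaces of degree $2d$}

Suppose that $\NS(S)$ is generated by a class of square $2d$. Then $T\cong\langle-2d\rangle\oplus\Lambda'$, where $\Lambda'$ is the sum of two hyperbolic planes and two copies of $E_8(-1)$. By Theorem~\ref{thm: main}, types classify the lattices of cyclic subgroups up to isomorphism. We now list the types that occur.

\subsection{The number of isomorphism classes}

For integers $A,F\ge0$ and an odd prime $p$, put
\[
P_p(A,F)=\begin{cases}
\min(2A+1,F+2)&\text{if $F$ is odd},\\
2A+2&\text{if $F$ is even, $0<F<2A$ and $p\ge5$},\\
2A+1&\text{otherwise}.
\end{cases}
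\]
Put $P_2(0,0)=1$ and $P_2(0,F)=2$ for $F>0$. For $A\ge1$ put
\[
P_2(A,F)=\begin{cases}
5&\text{if }(A,F)=(1,1),\\
\min(4A,2F+6)&\text{if $F$ is odd and }(A,F)\ne(1,1),\\
4A-2&\text{if $F=2$ and $A\ge3$},\\
4A&\text{otherwise}.
\end{cases}
\]

\begin{thm}\label{thm: rank one}
Let $S$ be a complex projective K3 surface of Picard rank one and degree $2d$. The lattices $\Gamma_G$, for $G\subset\Br(S)$ cyclic of order $n$, fall into exactly
\[
\prod_{p\mid n}C_p\big(v_p(n),v_p(2d)\big)
\]
isomorphism classes, where
\begin{align*}
C_p(a,e)&=\sum_{i=0}^{\min(a,e)}P_p(a-i,e-i)\qquad(p\text{ odd}),\\
C_2(a,e)&=\sum_{i=1}^{\min(a,e)}P_2(a-i,e-i)+\begin{cases}2&\text{if }e=1,\\1&\text{if }e\ge2.\end{cases}
\end{align*}
\end{thm}

For $a=1$ we recover the three or four classes of~\cite{MSTV} and the three classes of~\cite{vG,vGK}.

\begin{proof}
Let $M=T\otimes\Z_p$ and $e=v_p(2d)$. If $e=0$, then $M=M_0$. Otherwise $M_0=\Lambda'\otimes\Z_p$, the block $M_e$ is $\langle\epsilon\rangle$ for a unit $\epsilon$, and all other blocks vanish. In both cases, primitive vectors of $M_0$ represent every element of $2\Z_p$.

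Call a maximal string of abutting tiles a \defi{run}. By (T2), a run can start only at $0$ or at $e$. By~\eqref{eq: rec}, the value $y_t$ is constant along a string of long tiles from the first midpoint on, except that $y_{e+1}$ may differ from $y_e$. So a short tile can directly follow a long one only at $e$. A run starting at $e>0$ consists of long tiles, because there $p\mid y_e$ and $x_e^2$ is a unit.

Suppose that the pattern begins with exactly $m\ge 0$ short tiles $[0,1],\dots,[m-1,m]$. If $m\ge1$, the conditions at the places $t<m$ allow $y_m$ to be any element of $\Z_p$. We count the types with a given value of $i=\min(m,e)$, and we put $A=a-i$ and $F=e-i$.

If $A=0$ or $F=0$, the pattern is a single run of $m$ short tiles followed by $a-m$ long ones, where $a-m$ ranges over $0,\dots,A$. If $A,F>0$, then $m=i$. We put $\kappa=\min(A,\lceil F/2\rceil)$ and $b=A-\kappa$, and there are three possibilities for what follows the first $m$ tiles.
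\begin{enumerate}
\item[(I)] A string of $k$ long tiles, where $0\le k<\kappa$, then a gap, and then a run starting at $e$.
\item[(II)] A string of $A$ long tiles.
\item[(III)] A string of $\kappa$ long tiles ending at $e$, then $j$ short tiles and $b-j$ long tiles, where $1\le j\le b$. This requires $F$ to be even and less than $2A$.
\end{enumerate}

\noindent{\bf Case 1:} $p$ is odd. A long tile that starts at $0$, or at the end of a short tile, can have either sign. The signs in a run starting at $e>0$ are forced. Abutting long tiles have equal signs, except perhaps at $e$. This gives $2A+1$ types if $A=0$ or $F=0$.

Let $A,F>0$. There are $2\kappa-1$ types in (I). There are two types in (II) with constant sign, obtained by taking $x_e=0$. If $F$ is odd or $F\geq 2A$ there are no others, and the total is $2\kappa+1=P_p(A,F)$.

Suppose that $F$ is even and less than $2A$, so that $y=y_e$ is a unit. The equation $y+\epsilon z^2=0$ is soluble in $\F_p$ for exactly one value of $\chi(y)$, so (III) contributes $2b-1$ types. It remains to count the types in (II) whose sign changes at $e$. We have $\sum_{z\in\F_p}\chi(y+\epsilon z^2)=-\chi(\epsilon)$, and at most two terms vanish. So for $p\ge5$ both signs occur among the terms, and we get two types. For $p=3$ the sign can change only if $y\equiv\epsilon$, and we get one type. The total is $2A+2$ or $2A+1$, respectively.

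\smallskip
\noindent{\bf Case 2:} $p=2$. Here $e\ge1$, and no long tile starts at $0$ because $M_0$ is even. In a run starting at $e$ the vector $x_e$ is characteristic, and $\ell_e=y_e\bmod8$ determines all later labels. If $m=0$, this is the only run, and $y_e=2^ex_0^2$. We get two types if $e=1$, and one if $e\ge2$.

Let $m\ge1$. The labels at $0$, between two short tiles, and away from the tiles are determined by the pattern. Suppose that a run ends with a short tile followed by $k$ long tiles. If $k=0$ and the run does not end at $e$, the label at its end records the parity of $y_t$. If $k\ge1$ and $e$ is not interior to the string of long tiles, the labels record the odd value of $y_t$ at the midpoints: modulo $4$ if $k=1$, and modulo $8$ if $k\ge2$. So there are $c_k$ possibilities, where
\[
c_0=c_1=2,\qquad c_k=4\quad(k\ge2),\qquad c_0+\dots+c_k=4k\quad(k\ge1).
\]
If $k=0$ and the run ends at $e$, the last label is $\infty$. This gives $P_2(A,F)$ types when $A=0$ or $F=0$. Now let $A,F>0$, and write $y=y_m$.

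In (I) we have $\ell_e=2^{F-2k}y\bmod8$. This is determined by the earlier labels unless $F=1$, in which case $k=0$ and it records $y\bmod4$. So (I) contributes $4$ types if $F=1$, and $c_0+\dots+c_{\kappa-1}$ otherwise. For (II) and (III) we distinguish three cases.
\begin{itemize}
\item $F\ge2A$. Then $\kappa=A$, and (II) contributes $c_A$ types. The total is $4A$.

\item $F<2A$ and $F$ is odd. In (II), the point $e$ is the midpoint of the $\kappa$-th long tile, $\ell_e=\infty$, and $y'=y_{e+1}$ can be congruent to $y$ or to $y+2\epsilon$ modulo $8$. The labels record $y\bmod8$ if $\kappa>1$, and $y'\bmod8$ if $b>0$, and nothing else. So there are $1$, $4$ or $8$ types, according as none, one or both of these inequalities hold. The total is $5$ if $A=F=1$. Otherwise it is $4A$ if $b=0$, and $4\kappa+4=2F+6$ if $b>0$.

\item $F<2A$ and $F$ is even. In (II) we need $x_e\in2M_e$. Then $\ell_e=\infty$, and $y'=y_{e+1}$ can be congruent to $y$ or to $y+4$ modulo $8$. The labels record $y\bmod4$; they also record $y\bmod8$ if $\kappa>1$, and $y'\bmod8$ if $b>1$. This gives $c_\kappa c_b/2$ types.

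In (III) the vector $x_e$ is characteristic, and $\ell_e=y\bmod8$ determines the earlier labels. The value $y_{e+1}=(y+x_e^2)/2$ can be any element of $\Z_2$, and to know it modulo $4$ is to know $\ell_e$. Since $y_{e+1}=2^{j-1}y_{e+j}$, this residue is determined by the pattern and the later labels, unless $b=1$. So (III) contributes $4$ types if $b=1$, and $c_0+\dots+c_{b-1}=4b-4$ if $b\ge2$.

Adding (I), (II) and (III), we get $4A-2$ if $\kappa=1$ and $b\ge2$, and $4A$ otherwise.
\end{itemize}
In each case the total is $P_2(A,F)$.
\end{proof}

\subsection{An explicit example}

Let $n=p^a$ with $p\nmid d$; for $d=1$ this covers all prime powers. The pattern is then determined by the number $m$ of short tiles, and Table~\ref{ta: coprime} gives the classification. In each of its last two rows the subgroups are divided equally among the classes.

\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.7}
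\begin{tabular}{c|c|c|c}
$m$&$d(\Gamma_G)$&Classes&Number of $G$\\\hline
$0$&$(2dp^{2a})$&$2$&$\frac12p^{20a-10}(p^{10}\pm1)$\\\hline
$0<m<a$&$(2d,p^m,p^{2a-m})$&$2$ ($4$ if $p=2$, $m\le a-2$)&$p^{20(a-1)-m}(p^{20}-1)$\\\hline
$a$&$(2d,p^a,p^a)$&$1$ ($2$ if $p=2$, $a\ge2$)&$p^{19(a-1)}\frac{p^{20}-1}{p-1}$
\end{tabular}
\caption{Cyclic subgroups of order $p^a$ for $p\nmid d$. The second column lists the orders of the cyclic factors.}
\label{ta: coprime}
\end{table}

For odd $p$ the counts are instances of~\eqref{eq: Wodd}. For $p=2$ we use the proof of Proposition~\ref{prp: count}. If $m=0$, the type is the parity of $x_0^2/2$, whose two values have probabilities $\frac12(1\pm2^{-10})$. If $m\geq1$, then $x_0$ is primitive, so the distribution of $y_1=x_0^2/2$ is invariant under $2\Z_2$. Hence $y_1+x_1^2$ is Haar-distributed on $\Z_2$, which gives the remaining entries. In every case the counts add up to $p^{20(a-1)}(p^{21}-1)/(p-1)$, the number of cyclic subgroups of order $p^a$ in $(\Q/\Z)^{21}$.

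\subsection{What about deformation types?}

Let $\widetilde O(T)$ be the group of isometries of $T$ that act trivially on $d(T)$. For $\rho=1$, Brakkee~\cite[\S2.2]{Br} showed that its orbits on the elements of order $n$ in $\Br(S)$ correspond to the components of her moduli space of twisted K3 surfaces of degree $2d$ and order $n$. Her bound for their number uses Eichler's criterion~\cite[Proposition~3.3]{GHS}: if $T$ contains two orthogonal hyperbolic planes, then primitive vectors of $T^*$ with the same square and the same class in $d(T)$ are $\widetilde O(T)$-equivalent. We use the same criterion to get the exact number. Its hypothesis holds whenever $\rho\le8$, by Corollary~1.13.5 of~\cite{Nik}.

\begin{thm}\label{thm: orbits}
Let $S$ be a complex projective K3 surface such that $T$ contains two orthogonal hyperbolic planes, and let $L=\NS(S)$. The $\widetilde O(T)$-orbits of elements of order $n$ in $\Br(S)$ are in bijection with the orbits of $L/nL$ on $L^*/nL^*\times\Z/n\Z$ under the action
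\[
x\cdot(\phi,c)=\big(\phi+x,\ c+\phi(x)+\tfrac12x^2\big).
\]
Their number is $\sum_{\omega\in d(L)[n]}n/\ord(\omega)$. For $L=\langle2d\rangle$ it is
\[
n\sum_{m\mid\gcd(n,2d)}\frac{\varphi(m)}m .
\]
\end{thm}

\begin{proof}
Let $\Lambda=\mathrm H^2(S,\Z)$, so that $T^*=\Lambda/L$. A class $\alpha$ of order $n$ has the form $(w,\cdot)/n$, where $w\in\Lambda$ is unique modulo $n\Lambda+L$. Attach to $w$ the pair $(\phi,c)=\big((w,\cdot)|_L,\frac12w^2\big)$. Modulo $n$ and the action of $L$, this pair depends only on $\alpha$. It is constant on orbits, because elements of $\widetilde O(T)$ extend to isometries of $\Lambda$ that fix $L$ pointwise.

We may always choose $w$ with primitive image in $T^*$. If two such vectors have the same pair in $L^*\times\Z$, then their images have equal squares and are congruent modulo $T$. By Eichler's criterion they define the same orbit $\mathcal O(\phi,c)$. Adding an element of $L$ to $w$ shows that $\mathcal O(\phi,c)$ is unchanged by the action of $L$.

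It remains to see that every pair occurs, and that $\mathcal O(\phi,c)$ depends only on $(\phi,c)$ modulo $n$. Let $f,f'$ be a standard basis of a hyperbolic plane in $T$, let $\Lambda_1$ be its orthogonal complement in $\Lambda$, and let $s$ be a linear section of the surjection $\Lambda_1\to L^*$. The vector
\[
w=f+\big(c-\tfrac12s(\phi)^2\big)f'+s(\phi)
\]
has pair $(\phi,c)$ and primitive image in $T^*$. Its class modulo $n\Lambda$ depends only on $(\phi,c)$ modulo $n$. This proves the bijection.

We count the orbits with Burnside's lemma. An element $x\in L/nL$ fixes $(\phi,c)$ if and only if $x=n\omega$ with $\omega\in L^*$, and $\phi(x)\equiv-\frac12x^2\bmod n$. Let $m$ be the order of $\omega$ in $d(L)$, which is also the order of $x$ in $L/nL$. As $\phi$ varies, $\phi(x)$ is equidistributed in the subgroup of order $m$ of $\Z/n\Z$. This subgroup contains $\frac12x^2=(n/m)^2\cdot\frac12(m\omega)^2$. So $x$ has $n^{\rho+1}/m$ fixed points, and dividing the sum of these numbers by $n^\rho$ gives the formula.
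\end{proof}

\begin{rmk}
Multiplying $\alpha$ by a unit $u$ replaces $(\phi,c)$ with $(u\phi,u^2c)$, so the theorem also classifies cyclic subgroups up to monodromy. Take $\rho=1$ and $n=p^2\mid d$, with $p$ odd. Then there are $1$, $p$ and $5$ orbits of subgroups for which $\phi$ has order $p^2$, $p$ and $1$, respectively. By Theorem~\ref{thm: rank one}, these $p+6$ orbits give at most ten lattices. So for $p\geq5$ the lattice does not determine the deformation type.
\end{rmk}

\end{document}
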